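\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cone}{\operatorname{cone}}

\title{Convex Optimal Uncertainty Quantification with Independent Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Optimal uncertainty quantification (OUQ) asks for the largest expectation that is compatible with partial knowledge of a distribution. When the inputs are known to be independent, the problem is non-convex. This paper gives convex programs that solve it to any accuracy, for every bounded function of the sum of $n$ independent inputs and for arbitrary convex information about each input. If the sum lies in an abelian group of order $N$, the program of level $k$ has $nN^{O(k)}$ variables and overestimates the optimal bound by at most $17\sqrt{\log N\,\log(3n)/k}$ times the range of the function. This rate is sharp for these programs. It yields a quasi-polynomial approximation scheme whose exponent is essentially optimal under the Exponential Time Hypothesis. For Lipschitz functions of sums in $\mathbb{R}^d$, the exponent is $d^2/\varepsilon^2$ up to logarithmic factors.
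\end{abstract}

\paragraph{\small Key words.}{\small uncertainty quantification, convex optimization, independence, exchangeability}
\paragraph{\small AMS subject classifications.}{\small 90C25, 90C15, 60E15, 68W25}

\section{Introduction}

The performance of a system often depends on many independent inputs through a few totals, such as the demands in several regions or the coordinates of the final state of a linear system. Suppose that the distribution $\D_i$ of the input $\theta_i$ is only known to lie in a set $\A_i$, described for instance by moments, support and tail probabilities. The best upper bound on the expected cost is then the value $V$ of the problem
\begin{equation}\label{eq:ouq}
\begin{aligned}
&\underset{\D_1,\dots,\D_n}{\text{maximize}}&&\E_{\theta\sim\D_1\otimes\dots\otimes\D_n}\,[f(\theta_1+\dots+\theta_n)]\\
&\text{subject to}&&\D_i\in\A_i,\quad i=1,\dots,n.
\end{aligned}
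\end{equation}
This is a basic problem of \emph{optimal uncertainty quantification} (OUQ) in the sense of Owhadi et al.~\cite{ouq}. The inequalities of Chebyshev, Hoeffding and Bennett are upper estimates of $V$ in special cases.

Han, Tao, Topcu, Owhadi and Murray~\cite{han} showed that a large class of OUQ problems over a \emph{single} distribution are finite convex programs. Independence is not a convex constraint, and it lies outside their framework. Indeed, the objective of~\eqref{eq:ouq} is a polynomial of degree $n$ in the unknown distributions. This paper shows that convex optimization can nevertheless solve~\eqref{eq:ouq}, with no assumption on the shape of $f$.

\paragraph{Main result}
We first take the inputs to be discrete. Continuous inputs are treated in section~\ref{sec:app}. The assumptions are as follows.
\begin{enumerate}
\item The inputs take values in an abelian group $G$ of finite order $N\ge2$.
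\item Each $\A_i$ is a nonempty compact convex set of probability vectors on $G$.
\item The objective is any function $f\colon G\to[0,1]$.
\end{enumerate}
Fix a level $k\ge1$ and put $K=3k+2$. For $x\in G^K$, let $\bar x\in G^k$ consist of the first $k$ entries of $x$. Write $\cone(\A_i)=\{t\D:t\ge0,\ \D\in\A_i\}$. Let $\mathcal C_i$ be the convex cone of arrays $p\colon G^K\to[0,\infty)$ that are invariant under permutations of their $K$ arguments and satisfy
\begin{equation}\label{eq:cone}
p(x_1,\dots,x_{K-1},\cdot\,)\in\cone(\A_i)\qquad\text{for all }x_1,\dots,x_{K-1}\in G.
\end{equation}
Let $q_0$ be the Dirac mass at $0\in G^k$. Logarithms are natural unless a base is shown.

\begin{thm}\label{thm:main}
The optimal value $V_k$ of the convex program
\begin{equation}\label{eq:prog}
\begin{aligned}
&\underset{\{p_{i,s},\,q_i\}}{\text{\rm maximize}}&&\sum_{s\in G^k}q_n(s)\,\frac1k\sum_{j=1}^kf(s_j)\\
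&\text{\rm subject to}&&p_{i,s}\in\mathcal C_i,\qquad\sum_{x\in G^K}p_{i,s}(x)=q_{i-1}(s),\\
&&&q_i(s)=\sum_{x\in G^K}p_{i,s-\bar x}(x),\qquad i=1,\dots,n,\ \ s\in G^k
\end{aligned}
\end{equation}
satisfies
\[
V\le V_k\le V+\varepsilon_k,\qquad\varepsilon_k=17\sqrt{\frac{\log N\,\log(3n)}{k}}.
\]
From any feasible point with objective value $v$ one can compute distributions $\D_i\in\A_i$ whose value in~\eqref{eq:ouq} is at least $v-\varepsilon_k$. This takes $nN^{O(k)}$ arithmetic operations.
\end{thm}

The program has at most $2nN^{4k+2}$ variables. If the $\A_i$ are polytopes given by rational inequalities, it is a linear program. In that case an upper bound and a matching feasible solution, at most $\varepsilon$ apart, can be found in deterministic time
\begin{equation}\label{eq:time}
\operatorname{poly}(\text{input length})\cdot\exp\!\big(O(\varepsilon^{-2}\log^2N\,\log(3n))\big).
\end{equation}
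For general $f$, all earlier guarantees known to us are exponential either in $n$ or in a power of $N$.

The bound $\varepsilon_k$ has the right order in $N$, $n$ and $k$ simultaneously (Proposition~\ref{prop:sharp}). Under the Exponential Time Hypothesis (ETH), no algorithm can reduce $\varepsilon^{-2}\log^2N$ in~\eqref{eq:time} to a smaller power of that quantity (Proposition~\ref{prop:eth}).

Section~\ref{sec:back} reviews earlier work and interprets the program. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and gives the dual form. Section~\ref{sec:app} contains applications, and section~\ref{sec:ex} contains the two lower bounds.

\paragraph{Remarks on the formulation}
Sums of bounded integer vectors are covered by taking $G=\mathbb Z_M^d$ with $M$ large enough to prevent wrap-around. An objective $f(\sum_i\phi_i(\theta_i))$ with nonlinear maps $\phi_i$ into $G$ is also covered, because the image of a convex set of distributions under $\phi_i$ is convex. Thus $\log N$ measures the number of bits in an additive summary of the inputs. The inputs need not be small or comparable in size, and no limit theorem is used.

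\section{Optimal uncertainty quantification under independence}\label{sec:back}

\subsection{Historical perspective and related work}

Problem~\eqref{eq:ouq} goes back to Hoeffding~\cite{hoeffding}, who showed that under moment constraints each input needs only a few atoms. Owhadi et al.~\cite{ouq} and Stenger, Gamboa and Keller~\cite{stenger} extended this reduction considerably. The reduced problem remains non-convex, and its dimension grows with $n$. Exact solutions are rare. Samuels' conjecture from 1966, on tail probabilities when only the means of nonnegative inputs are known, was settled only recently~\cite{ling}.

For a single distribution, convex formulations are well developed~\cite{bp,han}. For product distributions, Chaouach, Oomen and Boskos~\cite{chaouach} obtain convex formulations when the objective is additively or multiplicatively separable. Kharitenko et al.~\cite{kharitenko} give a sequence of convex relaxations for identically distributed inputs in a Wasserstein ball.

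Replacing a product of distributions by a symmetric array, as in~\eqref{eq:cone}, is a classical device. See Sherali and Adams~\cite{sa}, Brand\~ao and Harrow~\cite{bh}, and Zeiss et al.~\cite{zeiss}. This device and related sampling arguments give quasi-polynomial algorithms when the number of factors is fixed~\cite{aim,bernasconi,bh}. These methods represent all factors jointly, so their cost is exponential in $n$. In~\eqref{eq:prog} the device is applied to one input at a time, and only partial sums are passed on.

A second line of work handles large $n$ by restricting the objective or the inputs. Li and Deshpande~\cite{ld} need time exponential in the number of exponential functions used to approximate $f$ uniformly. For general $f$ that number is of order $N$. Li and Yuan~\cite{ly} and De~\cite{de} use limit theorems to treat Lipschitz utilities and threshold probabilities of scalar sums.

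Program~\eqref{eq:prog} is also related to particle approximations in mean-field control, where a planner observes $k$ agents and sends all of them the same signal. See Bouchard and Tan~\cite{bt}, who prove convergence rates under Lipschitz assumptions. Here there is no smoothness or mixing, and the loss in the horizon $n$ must be only logarithmic.

Our proof uses two known tools: the exponential inequality for conditionally symmetric martingales~\cite{dlp}, and averaging over all recombinations of independent samples, as in product-form estimators~\cite{kuntz}. The new step is to recombine two sample paths along $O(\log n)$ random classes of inputs. This produces an estimator with both a short description and bounded quadratic variation.

\subsection{Reduction to a particle system}

Take a feasible point of~\eqref{eq:prog}. Whenever $q_{i-1}(s)>0$, the array $\pi_{i,s}=p_{i,s}/q_{i-1}(s)$ is an exchangeable distribution on $G^K$. Start from $S_0=0\in G^k$. At step $i$, given the past, draw
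\[
W_i=(X_i^1,\dots,X_i^k,\ Y_i^1,\dots,Y_i^k,\ Z_i^1,\dots,Z_i^k,\ B_i^0,B_i^1)\sim\pi_{i,S_{i-1}},
\]
and put $S_i^j=S_{i-1}^j+X_i^j$. By induction $S_i$ has distribution $q_i$, so the objective of~\eqref{eq:prog} equals $\E\,\frac1k\sum_jf(S_n^j)$. Conversely, any choice of distributions $\pi_{i,s}\in\mathcal C_i$ gives a feasible point.

We call $S^1,\dots,S^k$ the \emph{particles}. We call $(Y_i,Z_i,B_i)$ the \emph{hidden block} of step $i$, since it has no effect on later steps. Let $\X$ be the $\sigma$-field generated by all the $X_i^j$.

\begin{lem}\label{lem:hidden}
Conditionally on $\X$, the hidden blocks are independent, and each is exchangeable. The common conditional distribution $\D_i$ of the entries of the $i$th block belongs to $\A_i$ and depends only on $(S_{i-1},X_i)$.
\end{lem}
\begin{proof}
The probability of a trajectory is $\prod_i\pi_{i,S_{i-1}}(W_i)$. Once the $X_i^j$ are fixed, all the $S_i$ are fixed. The $i$th factor is then a symmetric function of the $i$th hidden block alone. The distribution $\D_i$ is proportional to the sum of the vectors $\pi_{i,S_{i-1}}(X_i,x_{k+1},\dots,x_{K-1},\cdot\,)$ over $x_{k+1},\dots,x_{K-1}$. This sum lies in $\cone(\A_i)$ by~\eqref{eq:cone} and convexity.
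\end{proof}

\begin{example}\label{ex:parity}
Let $G=\mathbb Z_2$ and $f(x)=x\in\{0,1\}$. Suppose that $\theta_1$ is uniform and that nothing is known about $\theta_2,\dots,\theta_n$, where $n\ge2$. Then $V=1/2$. At level one, the program can observe the particle and correct its parity, so $V_1=1$. With more particles it must treat all of them alike. It can still reshuffle them until unusually many equal $1$, and then stop. Theorem~\ref{thm:main} limits the gain from every strategy of this kind.
\end{example}

\section{Convex optimal uncertainty quantification under independence}\label{sec:proof}

\subsection{Primal form}

Fix a feasible point of~\eqref{eq:prog}, and let $\nu=\D_1*\dots*\D_n$ be the convolution of the random distributions in Lemma~\ref{lem:hidden}. Every realization of $\nu$ is the distribution of a sum allowed in~\eqref{eq:ouq}. We write $\nu(f)=\sum_x\nu(x)f(x)$. The following estimate says that the particles behave like a sample from $\nu$, although they were used to choose it.

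\begin{thm}\label{thm:lln}
Let $f_1,\dots,f_m\colon G\to[0,1]$, and put
\[
r=\lceil4\log_3(3n)\rceil,\qquad\eta=\frac{2r\log N+\log m}{k}.
\]
Then
\begin{equation}\label{eq:lln}
\E\max_{1\le l\le m}\Big[\frac1k\sum_{j=1}^kf_l(S_n^j)-\nu(f_l)\Big]\le\sqrt{26\,\eta}.
\end{equation}
\end{thm}

We first set up the notation for the proof. Subtract $1/2$ from each $f_l$, so that $|f_l|\le1/2$. Let $l^*$ be the first index attaining the maximum in~\eqref{eq:lln}, and write $f=f_{l^*}$. This function is $\X$-measurable.

Choose \emph{colors} $\kappa_1,\dots,\kappa_n$ independently and uniformly from $\{1,\dots,r\}$, independently of all the $W_i$. A vector $\omega\in\{0,1\}^r$ selects one of the hidden paths $B^0,B^1$ on each color class. For $0\le i\le n$ and $x\in G$, define
\[
T_i(\omega)=\sum_{t>i}B_t^{\omega_{\kappa_t}},\qquad
u_i(x)=2^{-r}\sum_{\omega\in\{0,1\}^r}f\big(x+T_i(\omega)\big).
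\]
For $1\le i\le n$ and $1\le j\le k$, put
\begin{equation}\label{eq:abc}
a_{ij}=u_i(S_{i-1}^j+X_i^j),\qquad b_{ij}=u_i(S_{i-1}^j+Y_i^j),\qquad c_{ij}=u_i(S_{i-1}^j+Z_i^j).
\end{equation}
These numbers lie in $[-1/2,1/2]$. For a function $\psi(a,b,c)$ we write
\[
\langle\psi\rangle=\frac1k\sum_{i=1}^n\sum_{j=1}^k\E\,\psi(a_{ij},b_{ij},c_{ij}).
\]

Conditionally on $\X$, the function $u_i$ is independent of the $i$th hidden block. Its conditional mean is
\[
v_i(x)=\sum_yf(x+y)\,(\D_{i+1}*\dots*\D_n)(y).
\]
Hence $\E[a_{ij}\mid\X]=v_i(S_i^j)$ and $\E[b_{ij}\mid\X]=v_{i-1}(S_{i-1}^j)$. Since $v_n=f$ and $v_0(0)=\nu(f)$, summing over $i$ shows that
\begin{equation}\label{eq:tele}
\text{the left side of~\eqref{eq:lln} equals }\langle a-b\rangle.
\end{equation}

The difficulty is that $u_i$ depends on the future of the process. The next lemma shows that this dependence is mild. For all $i$ at once, it passes through only the index $l^*$ and $2r$ elements of $G$.

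\begin{lem}\label{lem:sym}
If $\psi(a,b,c)=-\psi(b,a,c)$ for all $a,b,c$, then $\langle\psi\rangle\le\sqrt{2\eta\,\langle\psi^2\rangle}$.
\end{lem}
\begin{proof}
Fix an index $l$ and a deterministic array $z=(z_{\sigma,e})$ of elements of $G$, where $1\le\sigma\le r$ and $e\in\{0,1\}$. Define
\[
u_i^{l,z}(x)=2^{-r}\sum_\omega f_l\Big(x+\sum_{\sigma=1}^rz_{\sigma,\omega_\sigma}-\sum_{t\le i}B_t^{\omega_{\kappa_t}}\Big).
\]
This function depends only on the colors and on $B_1,\dots,B_i$. Let $z^*_{\sigma,e}=\sum_{t:\kappa_t=\sigma}B_t^e$. Because $G$ is abelian, $u_i^{l^*,z^*}=u_i$ for every $i$.

Let $\psi_{ij}^{l,z}$ be the value of $\psi$ at the triple~\eqref{eq:abc}, computed with $u_i^{l,z}$ in place of $u_i$. For $\lambda>0$, put
\[
M_i^{l,z}=\prod_{j=1}^k\exp\Big(\lambda\psi_{ij}^{l,z}-\frac{\lambda^2}{2}(\psi_{ij}^{l,z})^2\Big).
\]
This is a function of the colors and $W_1,\dots,W_i$.

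Condition on the colors and on $W_1,\dots,W_{i-1}$. The distribution of $W_i$ is invariant under exchanging $X_i^j$ with $Y_i^j$. This exchange reverses the sign of $\psi_{ij}^{l,z}$ and preserves $\psi_{ij'}^{l,z}$ for $j'\ne j$. Averaging $M_i^{l,z}$ over the $2^k$ combinations of exchanges gives
\[
\prod_{j=1}^k\cosh(\lambda\psi_{ij}^{l,z})\,e^{-\lambda^2(\psi_{ij}^{l,z})^2/2}\le1.
\]
So the conditional expectation of $M_i^{l,z}$ is at most one, and $\E\prod_iM_i^{l,z}\le1$.

There are $mN^{2r}=e^{k\eta}$ pairs $(l,z)$. Summing over them gives $\E\prod_iM_i^{l^*,z^*}\le e^{k\eta}$. By Jensen's inequality,
\[
\lambda\langle\psi\rangle-\frac{\lambda^2}2\langle\psi^2\rangle\le\eta.
\]
Optimizing over $\lambda$ proves the lemma.
\end{proof}

It remains to bound the quadratic variation $\langle(a-b)^2\rangle$ by a constant, where the trivial bound is $n$. The colors are introduced for this purpose.

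\begin{lem}\label{lem:energy}
We have $\langle(b-c)^2\rangle\le3+8\,\langle b^2-a^2\rangle$.
\end{lem}
\begin{proof}
Until the last step, all expectations are conditional on $\X$. Fix $i\ge1$ and $x\in G$. Define $U(\omega)$ and $D(\omega)$ by
\[
f\big(x+B_i^e+T_i(\omega)\big)=U(\omega)+(-1)^eD(\omega),\qquad e=0,1.
\]
Then $|D(\omega)|\le1/2$. Let $U_0$ and $D_0$ be the averages of $U$ and $D$ over $\omega$. For $1\le\sigma\le r$, let $D_\sigma=2^{-r}\sum_\omega(-1)^{\omega_\sigma}D(\omega)$. By definition,
\[
u_i(x+B_i^e)=U_0+(-1)^eD_0,\qquad u_{i-1}(x)=U_0+D_{\kappa_i}.
\]
Exchanging $B_i^0$ and $B_i^1$ preserves $U$ and reverses the sign of $D$. Hence $\E[U_0D_\sigma]=0$ for $0\le\sigma\le r$. Also, $\kappa_i$ is independent of $(U,D)$. Therefore
\begin{equation}\label{eq:incr}
\E\,u_i(x+B_i^0)^2-\E\,u_{i-1}(x)^2=\E D_0^2-\frac1r\sum_{\sigma=1}^r\E D_\sigma^2.
\end{equation}

We claim that
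\begin{equation}\label{eq:claim}
\frac1r\sum_{\sigma=1}^r\E D_\sigma^2\le\frac12\,\E D_0^2+\frac1{8n}.
\end{equation}
It suffices to prove this after conditioning also on the colors and on $(B_i^0,B_i^1)$. Then $D(\omega)=\varphi\big((B_t^{\omega_{\kappa_t}})_{t>i}\big)$ for a fixed function $\varphi$ with $|\varphi|\le1/2$.

For $t>i$, define an operator on $L^2(\D_t)$ by $(P_tw)(y)=\E[w(B_t^1)\mid B_t^0=y]$. By exchangeability it is a self-adjoint contraction. The hidden block has $2k+2\ge4$ exchangeable entries. Taking four of them, say $H_1,\dots,H_4$, we obtain
\[
0\le\E\big(w(H_1)+\dots+w(H_4)\big)^2=4\|w\|^2+12\,(w,P_tw).
\]
Thus the eigenvalues of $P_t$ lie in $[-1/3,1]$.

Let $P_t$ act on the $t$th variable in $L^2(\bigotimes_{t>i}\D_t)$. Put $P^{(\sigma)}=\prod_{t>i:\,\kappa_t=\sigma}P_t$, with an empty product equal to $I$. These operators are self-adjoint and commute. Their eigenvalues also lie in $[-1/3,1]$, since this interval is closed under multiplication. Independence of the hidden blocks gives
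\[
\E[D(\omega)D(\omega')]=\Big(\varphi,\prod_{\sigma:\,\omega_\sigma\ne\omega'_\sigma}P^{(\sigma)}\varphi\Big).
\]
Averaging over $\omega$ and $\omega'$, with the appropriate signs, yields
\[
\E D_0^2=\Big(\varphi,\prod_{\sigma=1}^r\frac{I+P^{(\sigma)}}2\,\varphi\Big),\qquad
\E D_\sigma^2=\Big(\varphi,\frac{I-P^{(\sigma)}}2\prod_{\sigma'\ne\sigma}\frac{I+P^{(\sigma')}}2\,\varphi\Big).
\]

Consider a common eigenvector with eigenvalues $\rho_1,\dots,\rho_r$, and put
\[
t_\sigma=\frac{1-\rho_\sigma}{1+\rho_\sigma}\in[0,2],\qquad
\bar t=\frac1r\sum_\sigma t_\sigma,\qquad
\Pi=\prod_\sigma\frac{1+\rho_\sigma}2=\prod_\sigma\frac1{1+t_\sigma}.
\]
On this eigenvector, the quadratic form $\frac1r\sum_\sigma\E D_\sigma^2-\frac12\E D_0^2$ has eigenvalue $(\bar t-\frac12)\Pi$. If $\bar t\le1/2$, this is nonpositive. If $\bar t>1/2$, the inequality $1+t\ge3^{t/2}$ on $[0,2]$ gives $\Pi\le3^{-r/4}\le1/(3n)$, so the eigenvalue is at most $1/(2n)$. Since $\|\varphi\|^2\le1/4$, claim~\eqref{eq:claim} follows.

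Combining~\eqref{eq:incr} and~\eqref{eq:claim}, we find
\[
\E\big(u_i(x+B_i^0)-u_i(x+B_i^1)\big)^2=4\,\E D_0^2
\le8\big(\E\,u_i(x+B_i^0)^2-\E\,u_{i-1}(x)^2\big)+\frac1n.
\]
Given $\X$, the triples $(B_i^0,B_i^1,u_i)$ and $(Y_i^j,Z_i^j,u_i)$ have the same distribution. Take $x=S_{i-1}^j$ and remove the conditioning. With $a_{0j}=u_0(0)$, this gives
\[
\E(b_{ij}-c_{ij})^2\le8\big(\E b_{ij}^2-\E a_{i-1,j}^2\big)+\frac1n.
\]
Sum over $i$, use $a_{nj}^2-a_{0j}^2\le1/4$, and average over $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
Put $Q=\langle(a-b)^2\rangle$ and $\Gamma=\sqrt{2\eta Q}$. Exchangeability of the hidden blocks gives $Q=\langle(a-c)^2\rangle$. The three functions
\[
a-b,\qquad b^2-a^2,\qquad(a-c)^2-(b-c)^2
\]
are antisymmetric in $(a,b)$. On $[-1/2,1/2]^3$ their absolute values are at most $|a-b|$, $|a-b|$ and $2|a-b|$. By Lemma~\ref{lem:sym}, their brackets are at most $\Gamma$, $\Gamma$ and $2\Gamma$. Lemma~\ref{lem:energy} now gives
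\[
Q\le\langle(b-c)^2\rangle+2\Gamma\le3+10\,\Gamma.
\]
If $\Gamma\le1$, then $Q\le13$. Hence $\langle a-b\rangle\le\Gamma\le\sqrt{26\eta}$, and~\eqref{eq:tele} finishes the proof. If $\Gamma>1$, then $\Gamma^2=2\eta Q\le26\eta\Gamma$. Hence $26\eta>1$, and~\eqref{eq:lln} is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ again be the objective of~\eqref{eq:ouq}. For any $\D_i\in\A_i$, the choice $\pi_{i,s}=\D_i^{\otimes K}$ is feasible and makes every particle a copy of the sum. Thus $V\le V_k$.

Now take a feasible point with value $v$, and apply Theorem~\ref{thm:lln} with $m=1$. Since $r\le5\log(3n)$ and $\sqrt{260}<17$, we obtain
\[
\E\,\nu(f)\ge v-\varepsilon_k.
\]
By Lemma~\ref{lem:hidden}, $\nu(f)\le V$ always. Hence $V_k\le V+\varepsilon_k$.

To find a good realization of $\nu$, we use conditional expectations. On the states of positive probability, compute
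\[
w_n(s,y)=f(y),\qquad w_{i-1}(s,y)=\sum_{x\in G^K}\pi_{i,s}(x)\,w_i(s+\bar x,\,y+x_K).
\]
Then $w_0(0,0)=\E f(\sum_iB_i^1)=\E\,\nu(f)$. Start with $s=0$ and with $\nu_0$ the Dirac mass at $0$. At step $i$, the number $\sum_y\nu_{i-1}(y)w_{i-1}(s,y)$ is a weighted average, over the possible values $\bar x$ of $X_i$, of
\[
\sum_y(\nu_{i-1}*\D_i)(y)\,w_i(s+\bar x,y).
\]
Here $\D_i\in\A_i$ is the distribution that Lemma~\ref{lem:hidden} assigns to $(s,\bar x)$. Choose the best $\bar x$, put $\nu_i=\nu_{i-1}*\D_i$, and replace $s$ by $s+\bar x$. After $n$ steps, $\nu_n(f)\ge w_0(0,0)\ge v-\varepsilon_k$.
\end{proof}

\begin{rem}
Suppose that changing the $i$th input changes the objective by at most $\delta_i$. Then $Q\le\sum_i\delta_i^2$, and Lemma~\ref{lem:sym} gives $V_k-V\le(2\eta\sum_i\delta_i^2)^{1/2}$ with $m=1$. So the error can also be measured against the McDiarmid diameter used in~\cite{ouq}, which may be much smaller than the range of $f$.
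\end{rem}

\paragraph{Information constraints on the output}
One may also know that $\E\,g_l(\sum_i\theta_i)\le\beta_l$ for some functions $g_1,\dots,g_{m-1}\colon G\to[0,1]$. These constraints couple the inputs. To test whether the objective can reach a value $v$, replace the reward $\frac1k\sum_jf(s_j)$ in~\eqref{eq:prog} by
\[
\min\Big\{\frac1k\sum_jf(s_j)-v,\ \ \min_l\Big(\beta_l-\frac1k\sum_jg_l(s_j)\Big)\Big\}.
\]
The objective is still linear in $q_n$. Put $\delta=\sqrt{26\eta}$.

If some admissible product distribution reaches $v$, then the new program has value at least $-\delta$. This follows from Theorem~\ref{thm:lln} for the functions $1-f$ and $g_l$. Conversely, suppose that the value is at least $-\delta$. The same theorem for $f$ and $1-g_l$ shows that some realization of $\nu$ satisfies $\nu(f)\ge v-2\delta$ and $\nu(g_l)\le\beta_l+2\delta$ for all $l$. The number of output constraints affects the required level only through $\log m$.

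\subsection{Dual form}

Let $\mathcal C_i^*$ denote the dual cone of $\mathcal C_i$.

\begin{prop}\label{prop:dual}
The value $V_k$ is the minimum of $J_0(0)$ over functions $J_0,\dots,J_n\colon G^k\to\mathbb R$ such that, for all $i$ and $s$,
\begin{equation}\label{eq:dual}
J_n(s)\ge\frac1k\sum_jf(s_j),\qquad\big(J_{i-1}(s)-J_i(s+\bar x)\big)_{x\in G^K}\in\mathcal C_i^*.
\end{equation}
\end{prop}
\begin{proof}
Pair the second condition with $p_{i,s}$ and sum over $s$. This gives $\sum_sq_{i-1}(s)J_{i-1}(s)\ge\sum_sq_i(s)J_i(s)$, so $J_0(0)\ge V_k$. For equality, take $J_n(s)=\frac1k\sum_jf(s_j)$. Let $J_{i-1}(s)$ be the maximum of $\sum_x\pi(x)J_i(s+\bar x)$ over probability distributions $\pi\in\mathcal C_i$. These functions satisfy~\eqref{eq:dual}, and the maximizers define a feasible point with value $J_0(0)$.
\end{proof}

\begin{rem}
In distributionally robust optimization, the objective $f(\xi,\cdot)\in[0,1]$ also depends on a decision $\xi$ in a convex set. If it is convex in $\xi$, then~\eqref{eq:dual} is jointly convex in $(\xi,J)$. Minimizing $J_0(0)$ over both gives a decision whose worst-case cost under independence is within $\varepsilon_k$ of the best possible.
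\end{rem}

\section{Applications}\label{sec:app}

\subsection{Continuous inputs with piecewise convex information}

Let $\theta_1,\dots,\theta_n\in[-R,R]^d$ be independent. Suppose that each satisfies feasible information constraints of the type used in~\cite{han}:
\[
\E[g_i(\theta_i)]\preceq0,\qquad\E[h_i(\theta_i)]=0.
\]
Here $h_i$ is affine, and every entry of $g_i$ is a minimum of finitely many convex functions $\mathbb R^d\to\mathbb R$. Let $\Lambda$ bound, for each $i$, the number of ways to select one piece in every entry of $g_i$. Let $F\colon\mathbb R^d\to[0,1]$ be $L$-Lipschitz in the maximum norm, with $L>0$. Write $V^*$ for the supremum of $\E F(\sum_i\theta_i)$.

\begin{cor}\label{cor:cont}
For $0<\varepsilon<1$ there is an explicit convex program with value in $[V^*,V^*+\varepsilon]$ and with at most
\[
\Lambda\,\exp\!\Big(O\big(\varepsilon^{-2}d^2\log^3(3n+nLR/\varepsilon)\big)\Big)
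\]
variables.
\end{cor}
\begin{proof}
Put $\tau=\varepsilon/(2nL)$ and $M=\lceil R/\tau\rceil$. Identify $G=\mathbb Z_{2nM+1}^d$ with $\{-nM,\dots,nM\}^d$. Cover $[-R,R]^d$ by those cells
\[
C_x=\big(\tau x+[-\tau/2,\tau/2]^d\big)\cap[-R,R]^d,\qquad x\in\{-M,\dots,M\}^d,
\]
that are nonempty. Let $\A_i$ consist of the distributions of random labels $x_i$ that can be coupled with an admissible $\theta_i$ so that $\theta_i\in C_{x_i}$.

We describe $\A_i$ by the perspective construction of~\cite{han}. Let $g_i^{(l)}$ be the vector of pieces in selection $l$. Then $\cone(\A_i)$ consists of the vectors $(\sum_lp_{xl})_x$ for which there are $\gamma_{xl}$ with
\[
p_{xl}\ge0,\quad\gamma_{xl}\in p_{xl}C_x,\quad
\sum_{x,l}p_{xl}\,g_i^{(l)}\Big(\frac{\gamma_{xl}}{p_{xl}}\Big)\preceq0,\quad
\sum_{x,l}p_{xl}\,h_i\Big(\frac{\gamma_{xl}}{p_{xl}}\Big)=0.
\]
Terms with $p_{xl}=0$ are zero. For one inclusion, condition $\theta_i$ on its label and on a minimizing selection, and apply Jensen's inequality. For the other, place mass $p_{xl}$ with label $x$ at $\gamma_{xl}/p_{xl}$, and use $g_i\preceq g_i^{(l)}$. The displayed constraints are convex. The cells are compact and the pieces are continuous, so $\A_i$ is compact.

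Set $f(x)=\min\{1,F(\tau x)+\varepsilon/4\}$. Since $\|\sum_i\theta_i-\tau\sum_ix_i\|_\infty\le n\tau/2$, we have
\[
F\Big(\sum_i\theta_i\Big)\le f\Big(\sum_ix_i\Big)\le F\Big(\sum_i\theta_i\Big)+\frac\varepsilon2.
\]
Thus $V^*\le V\le V^*+\varepsilon/2$. Apply Theorem~\ref{thm:main} with the least $k$ such that $\varepsilon_k\le\varepsilon/2$, and note that $\log N\le2d\log(3n+nLR/\varepsilon)$.
\end{proof}

\subsection{Examples of objectives}

\begin{example}[Failure probabilities]
Let $\Omega\subseteq\mathbb R^d$ be any nonempty closed set, and take $F(y)=\max\{0,1-\operatorname{dist}_\infty(y,\Omega)/\delta\}$. The value of the program is a valid upper bound on $\mathbb P(\sum_i\theta_i\in\Omega)$. It exceeds the worst-case probability of the $\delta$-neighborhood of $\Omega$ by at most $\varepsilon$. The margin enters the exponent only through $\log(1/\delta)$, and the geometry of $\Omega$ does not affect the size of the program.
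\end{example}

\begin{example}[Values of linear programs]
Han et al.\ consider the cost of optimal power flow as a function of uncertain demand. Such a value function may have exponentially many pieces, and their program has variables for each piece. Suppose that $n$ independent consumers contribute to $d$ regional demands, and that the cost is Lipschitz and scaled to $[0,1]$. Corollary~\ref{cor:cont} accounts for the independence of the consumers, and it uses the cost only through its values on a grid.
\end{example}

\section{Extremal examples}\label{sec:ex}

\paragraph{The rate of convergence}
Parallel copies of Example~\ref{ex:parity} show that both logarithms in Theorem~\ref{thm:main} are needed.

\begin{prop}\label{prop:sharp}
There is an absolute constant $c>0$ with the following property. For all $H,k\ge1$ and $n\ge4H^2$, some instance with $N=2^H$ satisfies
\[
V_k-V\ge c\,\min\Big\{1,\sqrt{\log N\,\log n/k}\Big\}.
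\]
\end{prop}
\begin{proof}
We use two standard binomial estimates, with absolute constants $c_0,C_0>0$. For $0\le t\le1/2$,
\[
\mathbb P\big(\mathrm{Bin}(k,\tfrac12)\ge(\tfrac12+t)k\big)\ge c_0e^{-C_0kt^2}.
\]
For $0\le\beta\le1/2$, the total variation distance between $\mathrm{Bin}(H,\frac12)$ and $\mathrm{Bin}(H,\frac12+\beta)$ is at least $c_0\min\{1,\beta\sqrt H\}$.

Let $G=\mathbb Z_2^H$ and $\ell=\lfloor n/H\rfloor\ge\sqrt n\ge2$. For each basis vector $e$, take a block of $\ell$ consecutive inputs supported on $\{0,e\}$. The first input of the block is uniform, and the others are unrestricted. Any remaining inputs are zero. Every admissible sum is uniform on $G$.

Put $t=\min\{1/2,\sqrt{\log\ell/(C_0k)}\}$. At each unrestricted input, look at the coordinate belonging to its block. If at least $(\frac12+t)k$ particles have a $1$ there, use zero increments. Otherwise use independent uniform increments. This rule defines a feasible point of~\eqref{eq:prog}.

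Each round of uniform increments reaches the threshold with probability at least $c_0/\ell$. If the first $\ell-1$ rounds fail, the last round leaves an unbiased sample. So the expected final fraction of ones is $\frac12+\beta$, where
\[
\beta\ge t\big(1-(1-c_0/\ell)^{\ell-1}\big)\ge t\,(1-e^{-c_0/2}).
\]
The blocks evolve independently, and the particles are exchangeable. Hence each particle ends with $H$ independent bits of mean $\frac12+\beta$. Let $f$ be the indicator of the set on which this distribution exceeds the uniform one. Then $V_k-V\ge c_0\min\{1,\beta\sqrt H\}$, which gives the claim.
\end{proof}

\paragraph{The running time}
Two-player free games are instances of~\eqref{eq:ouq} with $n=2$. The work of Aaronson, Impagliazzo and Moshkovitz~\cite{aim} therefore already excludes a polynomial-time approximation scheme under ETH. The quadratic dependence on $1/\varepsilon$ for those games is the subject of recent work by Golowich~\cite{golowich}. We claim no novelty for this type of lower bound, but we include a direct proof of the form needed here.

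\begin{prop}\label{prop:eth}
Assume ETH. There is $c>0$ such that the following holds for every rational $a\ge0$ and every $0<\delta<1$. No algorithm, given $f$ and polytopes $\A_i$ described by inequalities, approximates $V$ within $\varepsilon=c(\log_2N)^{-a}$ in time
\[
\operatorname{poly}(\text{\rm input length})\cdot\exp\!\big((\varepsilon^{-2}\log^2N)^{1-\delta}\big).
\]
This remains true for instances with $n\le\log_2N$.
\end{prop}
\begin{proof}
We use a standard consequence of the sparsification lemma~\cite{ipz}, Dinur's quasilinear PCP theorem~\cite{dinur}, and the linear-size reductions of~\cite{py}. There are constants $\Delta,\kappa>0$ with the following property. Given $\tau$ and a graph of maximum degree at most $\Delta$, with at most $M$ vertices and at most $M$ edges, one cannot distinguish $\mathrm{maxcut}\ge\tau$ from $\mathrm{maxcut}\le\tau-\kappa M$ in time $\exp(M^{1-\delta'})$ for any $\delta'>0$, unless ETH fails.

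Let $A$ be the signed edge--vertex incidence matrix of the graph. Then $\|A\|\le\sqrt{2\Delta}$. The maximum of $x^TAy$ over vectors with entries in $[-1,1]$ is $2\,\mathrm{maxcut}$ (cf.~\cite{an}). For large $M$, put
\[
p=2\lceil2\log_2M\rceil,\quad h=\big\lfloor(pM)^{1/(2+2a)}\big\rfloor,\quad w=\big\lceil\sqrt{M/h}\,\big\rceil,\quad\alpha=\frac1{2w}.
\]
Then $h\le\sqrt{pM}\le M\le hw^2\le4M$. Pad $A$ with zeros to size $hw^2\times hw^2$.

By~\cite{abi}, there is an explicit map $u\colon\mathbb Z_2^b\to\{\pm1\}^{w^2}$ with $b=O(\log^2M)$ that sends a uniform seed to $p$-wise independent uniform signs. By adding one seed bit, we may assume that flipping this bit negates $u$. Take $n=2h$ and $G=(\mathbb Z_2^b)^{2h}$. Let $\A_i$ consist of the distributions on the $i$th factor that have density at most $2$ relative to the uniform one and satisfy $\|\E u\|_\infty\le\alpha$.

Every vector in $[-\alpha,\alpha]^{w^2}$ occurs as $\E u$. Indeed, consider densities $1+\phi$, where $|\phi|\le1$ and $\phi$ changes sign with the extra bit. Their means form a compact convex set with support function $y\mapsto\E_{\rm unif}|y^Tu|$. By H\"older's inequality and the fourth moment, this function is at least $\|y\|_2/\sqrt3$. So the set contains the Euclidean ball of radius $1/2$, which contains the cube.

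The sum of the inputs determines all the seeds. Let $\xi$ concatenate the first $h$ sign vectors, and let $\zeta$ concatenate the last $h$. By independence,
\[
\max\E[\xi^TA\zeta]=2\alpha^2\,\mathrm{maxcut}.
\]

Next we bound the fluctuations. For every admissible distribution and every fixed $y$,
\begin{equation}\label{eq:mom}
\|y^T\xi\|_{L^p}\le\sqrt{8p}\,\|y\|_2+|y^T\E\xi|,
\end{equation}
and the same holds for $\zeta$. To see this, symmetrize $y^T(\xi-\E\xi)$ with an independent copy. The contributions of the blocks become independent and symmetric. By the density bound, the even moments of the $i$th contribution, up to order $p$, are at most $4$ times those of $\mathcal N(0,2\|y_i\|_2^2)$, where $y_i$ is the $i$th block of $y$. They are therefore at most those of $\mathcal N(0,8\|y_i\|_2^2)$. Expanding the $p$th power proves~\eqref{eq:mom}.

Apply~\eqref{eq:mom} first to $\xi$, conditionally on $\zeta$, and then to $\zeta$. We have $\|\zeta\|_2\le2\sqrt M$, and both means have norm at most $\sqrt h/2$. Hence
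\[
\|\xi^TA\zeta\|_{L^p}\le\|A\|\Big(\sqrt{8p}\,\big(2\sqrt M+\sqrt h/2\big)+h/4\Big)\le T/2
\]
for an integer $T=\Theta(\sqrt{pM})$. Let $f$ be $\frac12+\xi^TA\zeta/(2T)$, truncated to $[0,1]$. The moment bound shows that truncation changes the expectation by at most $2^{-p}\le M^{-4}$. Thus
\[
\Big|V-\frac12-\frac{\alpha^2\,\mathrm{maxcut}}{T}\Big|\le M^{-4}.
\]

The two cases are therefore separated by $\Omega(h/\sqrt{pM})$. This is $\Omega((\log_2N)^{-a})$, with a constant independent of $a$, because $\log_2N=2hb\ge(pM)^{1/(2+2a)}$. For small enough $c$, an $\varepsilon$-approximation distinguishes them. Finally,
\[
\log N\le\sqrt M\,(\log M)^{O(1)},\qquad\varepsilon^{-2}\log^2N\le M(\log M)^{O(1)}.
\]
So the reduction and the assumed algorithm together would contradict ETH.
\end{proof}

\section{Conclusions}

For any bounded function of an additive summary, independence of the inputs can be enforced up to an error $\varepsilon$ by a convex program of quasi-polynomial size. The program gives a valid upper bound and nearly extremal distributions, and its dual can be used for robust design. Its rate of convergence is sharp, and its exponent is essentially optimal in $N$ and $\varepsilon$ under ETH.

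These are complexity results, and the programs are too large for direct use at the level that the theorem prescribes. The error is additive, so very small failure probabilities are not resolved. It remains open whether a different algorithm can remove the factor $\log(3n)$ from~\eqref{eq:time}, and whether the theorem extends from abelian groups to all commutative semigroups.

\end{document}
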